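# Higher-Order Games under Lazy Evaluation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Games on higher-order recursion schemes are a model for the synthesis of functional programs. They are decidable under call-by-name and under call-by-value. We study them under call-by-need, the strategy of lazy languages, where an argument is evaluated at its first use and the result is shared.

We show that laziness destroys decidability. There is a fixed Boolean scheme of order 2 whose lazy inclusion games are undecidable. In particular, Ong's theorem on MSO model checking fails for call-by-need. The scheme belongs to a class for which plain inclusion is decidable at all orders, so laziness separates synthesis from verification.

The cause is the capture of delayed arguments by closures. Without such capture, the lazy computation tree of a scheme of any order is generated by an ordinary scheme, and games and MSO become decidable. These games are TOWER-complete, already at order 1.

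## 1 Introduction

Hague, Meyer, and Muskalla [6] proposed inclusion games on recursion schemes as a basis for synthesizing functional programs. The system and its environment resolve the choices in a program, and the system has to keep the output inside a regular language. They solve these games by a fixed-point iteration in a finite domain. Like Ong's theorem [13], on which higher-order model checking rests, their result concerns call-by-name. Call-by-value reduces to it by continuation passing.

Lazy languages such as Haskell and Curry use neither strategy. They store an argument unevaluated in a *cell*, evaluate it when it is first needed, and reuse the result. For programs without choices or effects, this yields the same values as call-by-name. In a game, it changes who knows what. A choice inside an argument is made later than under call-by-value, so its owner has seen more of the play. It is also made only once, so its owner is committed.

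We determine what becomes of higher-order games under lazy evaluation. Two restrictions matter. A scheme is *sealed* if no argument of function kind contains a ground subterm, so that closures cannot capture cells. It is *quiet* if evaluating a cell never produces output. Our results are as follows.

| Problem | Sealed schemes, any order | All schemes, order ≥ 2 |
|---|---|---|
| Inclusion games | TOWER-complete, hard at order 1 | undecidable, even if quiet |
| MSO model checking | decidable | undecidable, even if quiet |
| Inclusion | decidable | undecidable |
| Inclusion, quiet schemes | decidable | decidable |

Undecidability is not an immediate consequence of having a heap. A program cannot assign to a cell or test whether it has been evaluated, and every read returns the same value. The key observation is that the players can perform this test. The owner of a delayed choice proves that it is still open by producing a requested value. This turns cells into tickets that can be spent once, and closures into counters. Order 2 is optimal, since order-1 schemes are sealed. At order 3, it suffices to delay only the choices of the environment.

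For sealed schemes, we represent the heap by a purely functional object that answers a request with a value and an updated object. Such an object would normally need a recursive type. Here, each update leaves fewer cells to evaluate, and simple types suffice. The result is an ordinary scheme, to which the algorithm of [6] applies. Its order grows with the number of ground parameters, and our lower bound shows that unbounded growth is necessary.

Two cases are not settled here: order-2 games in which only one player's choices are delayed, and MSO model checking for unsealed schemes without any choices.

**Related Work.** MSO model checking is decidable for safe schemes [8] and for all schemes [13]. Tsukada and Kobayashi studied the complexity for call-by-value [18]. We know of no earlier decidability results of this kind for call-by-need. Our semantics is the usual one of Launchbury and Sestoft [11, 16]. For its combination with non-determinism, see [10].

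Reachability becomes undecidable when finitary PCF is extended by references or effect handlers [2, 9]. Encoding counters as chains of closures over local state is familiar from this line of work, and we follow it. Those results do not transfer to cells, for which reachability stays decidable. The latter fact is essentially due to Hackett and Hutton [5], whose clairvoyant semantics we use in Proposition 6. Letting one player challenge the other's claim about a counter is a standard technique for infinite-state games.

Typed translations into pure programs give decidable fragments for references [9] and for handlers [4]. Our translation follows this approach, with a new type for lazy environments. Non-elementary lower bounds from the order in which choices are resolved are known for multi-pushdown games [1] and urgency annotations [7]. Our lower bound uses a similar simulation of quantifiers.

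## 2 Preliminaries

**Kinds.** Kinds are given by $\kappa ::= o \mid \kappa\to\kappa$. The ground kind $o$ has order 0. The order of $\kappa_1\to\kappa_2$ is $\max(\mathrm{order}(\kappa_1)+1,\mathrm{order}(\kappa_2))$. The order of a scheme is the largest order of a non-terminal.

**Ordinary Schemes.** We call the call-by-name schemes and games of [6] *ordinary*. A deterministic ordinary scheme generates a possibly infinite ranked tree. We allow $\lambda$-abstractions and finite records in its rules. They can be removed by $\lambda$-lifting and currying with an elementary increase in size (see [14] for abstractions). Convertible terms generate the same tree. We use two results.

* The MSO theory of the tree of a deterministic ordinary scheme is decidable, uniformly in the scheme [13].
* Ordinary inclusion games of order $k$ against a non-deterministic finite automaton (NFA) can be solved, and a strategy represented, by Kleene iteration. The time is bounded by a tower of $O(k)$ exponentials in the input size [6].

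**Counter Machines.** A two-counter machine is an NFA over the instructions $\mathit{inc}_i,\mathit{dec}_i,\mathit{zero}_i$ with $i\in\{1,2\}$. A sequence of instructions is *valid* if, starting from two empty counters, it decrements only positive counters and zero-tests only empty ones. The machine *halts* if it accepts a valid sequence. Halting is $\Sigma^0_1$-complete [12].

**The Class TOWER.** TOWER contains the problems solvable in time bounded by a tower of exponentials of elementary height. Hardness is with respect to elementary reductions. Equivalence of star-free expressions is TOWER-complete [17; 15, Section 3.1]. By the usual translation of such expressions into logic, it is TOWER-hard to decide whether an MSO sentence holds in some non-empty finite linear order.

## 3 Lazy Recursion Schemes

Sharing matters only if arguments return a result. We therefore read $o$ as the kind of Booleans, as in finitary PCF. The letter $b$ ranges over $\{\mathsf{tt},\mathsf{ff}\}$.

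Terms are built by well-kinded application from variables and non-terminals. In addition, there are the ground terms
$$\mathsf{tt},\qquad \mathsf{ff},\qquad a(e),\qquad \mathsf{if}(e,e_{\mathsf{tt}},e_{\mathsf{ff}}),$$
where $e,e_{\mathsf{tt}},e_{\mathsf{ff}}$ are ground and $a$ is a letter. The term $a(e)$ outputs $a$ and continues with $e$. We write $e;e'$ for $\mathsf{if}(e,e',e')$, associating to the left.

**Definition 1.** A *lazy scheme* $G=(V,N,T,R,S)$ consists of finite sets of kinded variables $V$, kinded non-terminals $N$, and letters $T$, a ground initial symbol $S\in N$, and rules $R$. Each $F:\kappa_1\to\dots\to\kappa_n\to o$ has rules
$$F\,x_1\dots x_n = e_1\mid\dots\mid e_l\qquad(l\ge1),$$
where the $e_j$ are ground terms with variables among $x_1:\kappa_1,\dots,x_n:\kappa_n$.

**Semantics.** We add *cells* $\ell$ as ground constants. A configuration $(e,H,K)$ consists of a variable-free ground term $e$, a heap $H$ mapping cells to such terms, and a stack $K$. The stack holds pending conditionals $[e_{\mathsf{tt}},e_{\mathsf{ff}}]$ and update markers $\#\ell$. The initial configuration is $(S,\emptyset,\varepsilon)$, and configurations $(b,H,\varepsilon)$ are final. The *silent steps* are
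$$\begin{aligned}
(\mathsf{if}(e,e_{\mathsf{tt}},e_{\mathsf{ff}}),H,K)&\to(e,H,[e_{\mathsf{tt}},e_{\mathsf{ff}}]K), &
(\ell,H,K)&\to(H(\ell),H,\#\ell\,K),\\
(b,H,[e_{\mathsf{tt}},e_{\mathsf{ff}}]K)&\to(e_b,H,K), &
(b,H,\#\ell\,K)&\to(b,H[\ell\mapsto b],K).
\end{aligned}$$
The *visible steps* are outputs and calls:
$$(a(e),H,K)\xrightarrow{a}(e,H,K),\qquad (F\,\vec u,H,K)\xrightarrow{F,j}(e_j[\vec x\mapsto\vec u\,'],H',K).$$
To obtain $\vec u\,'$, replace each occurrence of a maximal ground subterm $g$ of an argument by a fresh cell. The heap $H'$ extends $H$ by mapping this cell to $g$.

Thus a ground argument becomes a cell. An argument of function kind is a partial application, and all its later uses share the cells inside it.

**Lemma 2.** No reachable configuration starts an infinite sequence of silent steps.

The *computation tree* $\mathsf{Tree}(G)$ records the visible steps. An output gives a unary node $a$, a call gives a node $\mathit{op}_F$ with one child per rule, and a final configuration gives a leaf $\$$. The language $\mathcal L(G)$ consists of the words of letters on finite maximal branches.

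**Sealed and Quiet Schemes.** A scheme is *sealed* if, in its rules, no argument of function kind has a ground subterm. It is *quiet* if no reachable output step has an update marker on the stack.

All order-1 schemes are sealed. So are schemes with Damm's derived types [3], the original form of safety, in which the ground arguments of a function are supplied last and together. Safety as defined in [8] is not sufficient. It restricts only variables, whereas lazy evaluation also turns closed ground subterms into cells.

## 4 Lazy Inclusion Games

**Definition 3.** A *lazy game* $\mathcal G=(G,A,O)$ consists of a lazy scheme $G$, an NFA $A$ over $T$, and an ownership map $O:N\to\{\Diamond,\Box\}$.

A play is a maximal branch of $\mathsf{Tree}(G)$, where $O(F)$ selects the child at $\mathit{op}_F$. Player $\Box$, the environment, wins if the play is finite and its word lies outside $\mathcal L(A)$. Otherwise Player $\Diamond$, the system, wins. This is the winning condition of [6].

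> **The Winner of a Lazy Game (LHOG)**
>
> *Input:* A lazy game $\mathcal G$.
>
> *Question:* Does Player $\Diamond$ have a winning strategy?

If $\Box$ owns all non-terminals, the question is the inclusion $\mathcal L(G)\subseteq\mathcal L(A)$. We indicate the owner of a non-terminal by a subscript on its rules, and omit it if there is only one rule. We frequently use the *coins*
$$\mathit{Box}=_\Box\mathsf{tt}\mid\mathsf{ff},\qquad \mathit{Dia}=_\Diamond\mathsf{tt}\mid\mathsf{ff}.$$

**Example 4.** Let $\mathcal L(A)=\{\varepsilon\}$ and
$$\mathit{Match}\,x=\mathsf{if}\big(\mathit{Box},\ \mathsf{if}(x,\mathsf{tt},a(\mathsf{tt})),\ \mathsf{if}(x,a(\mathsf{tt}),\mathsf{tt})\big),\qquad \mathit{Twice}\,x=\mathit{Match}\,x;\mathit{Match}\,x.$$
Player $\Diamond$ needs $x$ to agree with the environment's coin. With $S=\mathit{Match}\,\mathit{Dia}$, Player $\Diamond$ wins the lazy game but would lose under call-by-value. With $S=\mathit{Twice}\,\mathit{Dia}$, Player $\Diamond$ loses the lazy game but would win under call-by-name.

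## 5 Undecidability

We define one scheme $G_0$ that simulates two counters. Player $\Box$ outputs instructions, and the automaton checks them against the control of a machine. Two further letters, $\mathit{win}$ and $\mathit{lose}$, are *verdicts* on $\Box$. We abbreviate $\mathit{win}(\mathsf{tt})$ by $\mathsf{Win}$ and $\mathit{lose}(\mathsf{tt})$ by $\mathsf{Lose}$.

**Counters from Tickets.** A *ticket* is a pair of cells that initially hold $\mathit{Box}$ and $\mathit{Dia}$. It is *fresh* if both are unevaluated, and *spent* if both hold $\mathsf{ff}$. A *pool* is a closure of kind $o\to o$ that holds a list of tickets. It represents the number of its fresh tickets. Calling it with $\mathsf{tt}$ decrements, and calling it with $\mathsf{ff}$ tests for zero.

$$\begin{aligned}
S&=\mathit{Run}\ \mathit{Nil}\ \mathit{Nil}\\
\mathit{Run}\,f\,g&=_\Box\ \mathsf{tt}\\
&\quad\mid \mathit{inc}_1(\mathit{Run}\,(\mathit{Ticket}\,f\,\mathit{Box}\,\mathit{Dia})\,g)\mid \mathit{dec}_1(f\,\mathsf{tt};\mathit{Run}\,f\,g)\mid \mathit{zero}_1(f\,\mathsf{ff};\mathit{Run}\,f\,g)\\
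&\quad\mid \mathit{inc}_2(\mathit{Run}\,f\,(\mathit{Ticket}\,g\,\mathit{Box}\,\mathit{Dia}))\mid \mathit{dec}_2(g\,\mathsf{tt};\mathit{Run}\,f\,g)\mid \mathit{zero}_2(g\,\mathsf{ff};\mathit{Run}\,f\,g)\\
\mathit{Nil}\,z&=\mathsf{if}(z,\mathsf{Lose},\mathsf{tt})\\
\mathit{Ticket}\,f\,p\,q\,z&=\mathsf{if}(z,\ \mathit{Pick}\,f\,p\,q,\ \mathit{Doubt}\,f\,q)\\
\mathit{Pick}\,f\,p\,q&=_\Box\ f\,\mathsf{tt}\mid \mathit{Spend}\,p\,q\\
\mathit{Spend}\,p\,q&=_\Diamond\ \mathsf{if}(p,\mathsf{Win},\mathsf{Lose})\mid \mathsf{if}(p,\mathsf{Lose},\mathsf{if}(q,\mathsf{Win},\mathsf{tt}))\\
\mathit{Doubt}\,f\,q&=_\Diamond\ f\,\mathsf{ff}\mid \mathsf{if}(q,\mathsf{Lose},\mathsf{Win})
\end{aligned}$$

To decrement, $\Box$ picks a ticket. Player $\Diamond$ may *challenge* it with the first rule of $\mathit{Spend}$. Then $\Box$ has to produce $\mathsf{tt}$, which is possible only if the ticket is fresh. Or $\Diamond$ may *accept* it with the second rule, and both players have to set their coins to $\mathsf{ff}$. A zero test reverses the roles: $\Diamond$ refutes it by producing $\mathsf{tt}$ from some ticket.

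**Theorem 5.** The scheme $G_0$ is quiet and has order 2. Given an automaton $A$, it is $\Pi^0_1$-complete to decide whether $\Diamond$ wins the lazy game on $G_0$ and $A$. The MSO theory of $\mathsf{Tree}(G_0)$ is undecidable.

Consequently, no effectively given finite domain can compute the winner of lazy games, as the domain of [6] does for ordinary ones.

**Verification and Synthesis.** The theorem needs both players. A single player can guess in advance which cells will be used and evaluate them at once [5]. In a quiet scheme, this does not change the output.

**Proposition 6.** From a quiet lazy scheme one can compute an ordinary word-generating scheme with the same language. Hence inclusion is decidable for quiet schemes of all orders.

If cells may produce output, the automaton can take over the role of the second player.

**Proposition 7.** There is a lazy scheme $G_1$ of order 2 for which it is undecidable, given $A$, whether $\mathcal L(G_1)\subseteq\mathcal L(A)$.

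**Lazy Input.** One may hope to regain decidability by delaying only the choices of the environment, which models inputs that are read on demand. Player $\Diamond$ then has no coins with which to refute a zero test. At order 3, however, the program can replay the history of a counter backwards, and so reduce a zero test to decrements.

**Theorem 8.** There is a quiet lazy scheme $G_2$ of order 3 whose games are undecidable and in which the only non-terminal ever called inside a cell is $\mathit{Box}$.

## 6 Solving Sealed Games

Fix a sealed scheme $G$ of order at most $k$, where $k\ge1$. Let $m\ge1$ bound the number of ground arguments in the kind of any variable or non-terminal.

**Theorem 9.** One can compute in elementary time a deterministic ordinary scheme of order at most $k+2m+2$ that generates $\mathsf{Tree}(G)$.

The construction has two steps. We first replace the heap by a list of frames, and then represent this list by a simply typed term.

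In each rule, call the ground parameters $y_1,y_2,\dots$ from left to right, and the others $\vec z$. For a ground application $h\,\vec u$ with head symbol $h$, let $\vec v$ be its arguments of function kind. Let $\vec g$ be its ground arguments, padded with $\mathsf{tt}$ to length $m$. Since $G$ is sealed, the terms $\vec v$ have no ground subterms. Substitution for $\vec z$ preserves this property.

**Frames.** A callee can reach the cells of its caller only through its own ground parameters. A *frame* $\varphi=(\vec g,\tau,K)$ therefore stores the delayed arguments of a call, their *status* $\tau\in\{\mathsf{tt},\mathsf{ff},?\}^m$, and the stack to return to. An *environment* $\rho$ is a list of frames. Variables in the current term refer to the first frame, and variables in a frame's arguments refer to the next one. Stacks are given by
$$K::=\mathsf{ret}\mid[e_{\mathsf{tt}},e_{\mathsf{ff}}]K\mid\mathsf{upd}(\varphi,i,K).$$

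The *frame machine* starts in $(S,\varepsilon,\mathsf{ret})$ and stops in $(b,\varepsilon,\mathsf{ret})$. It treats outputs and conditionals as before. With $\varphi=(\vec g,\tau,K')$, the other steps are:

1. $(y_i,\varphi\rho,K)\to(\tau_i,\varphi\rho,K)$ if $\tau_i\ne{?}$.
2. $(y_i,\varphi\rho,K)\to(g_i,\rho,\mathsf{upd}(\varphi,i,K))$ if $\tau_i={?}$.
3. $(b,\rho,\mathsf{upd}(\varphi,i,K))\to(b,(\vec g,\tau[i\mapsto b],K')\rho,K)$.
4. $(b,\varphi\rho,\mathsf{ret})\to(b,\rho,K')$.
5. $(F\,\vec u,\rho,K)\xrightarrow{F,j}(e_j[\vec z\mapsto\vec v],(\vec g,?^m,K)\rho,\mathsf{ret})$, where now $\vec v$ and $\vec g$ are taken from $\vec u$.

**Lemma 10.** The frame machine has no infinite silent runs, and its computation tree is $\mathsf{Tree}(G)$.

**Typed Environments.** From here on, $o$ is the kind of trees in the ordinary scheme. An environment whose first frame has status $\sigma$ is represented by a record of kind
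$$E_\sigma=\big\{\ \mathit{ret}_{\mathsf{tt}},\mathit{ret}_{\mathsf{ff}}:o,\quad \mathit{force}_i:(E_{\sigma[i\mapsto\mathsf{tt}]}\to o)\to(E_{\sigma[i\mapsto\mathsf{ff}]}\to o)\to o\ \text{ for each } i \text{ with }\sigma_i={?}\ \big\}.$$
Forcing a cell selects a continuation according to the value and passes it the updated environment. The definition is by induction on the number of question marks in $\sigma$.

It is essential that the record has no operation that exposes the rest of the list, since such an operation would make the kind recursive. This is why each frame carries its own return stack.

Continuations and Boolean computations have the kinds
$$C=\prod_{b,\sigma}(E_\sigma\to o),\qquad B=\prod_\sigma(E_\sigma\to C\to o).$$
We write $\langle t_j\rangle_j$ for tuples and use subscripts for projections. Kinds are translated by erasing ground parameters:
$$o^*=B,\qquad(o\to\kappa)^*=\kappa^*,\qquad(\kappa_1\to\kappa)^*=\kappa_1^*\to\kappa^*\quad(\kappa_1\ne o).$$
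A term without ground subterms remains well-kinded when each symbol of kind $\kappa$ is given kind $\kappa^*$. We leave such terms unchanged. A ground term $e$ becomes a tuple $e^*:B$ with the following components, where $\eta:E_\sigma$ and $c:C$.

$$\begin{aligned}
b^*_\sigma\,\eta\,c&=c_{b,\sigma}\,\eta\\
(y_i)^*_\sigma\,\eta\,c&=c_{\sigma_i,\sigma}\,\eta&&\text{if }\sigma_i\ne{?}\\
(y_i)^*_\sigma\,\eta\,c&=\eta.\mathit{force}_i\ \ c_{\mathsf{tt},\sigma[i\mapsto\mathsf{tt}]}\ \ c_{\mathsf{ff},\sigma[i\mapsto\mathsf{ff}]}&&\text{if }\sigma_i={?}\\
a(e)^*_\sigma\,\eta\,c&=a\,(e^*_\sigma\,\eta\,c)\\
\mathsf{if}(e,e_{\mathsf{tt}},e_{\mathsf{ff}})^*_\sigma\,\eta\,c&=e^*_\sigma\,\eta\,\langle\lambda\eta'.\,(e_b)^*_{\sigma'}\,\eta'\,c\rangle_{b,\sigma'}\\
(h\,\vec u)^*_\sigma\,\eta\,c&=(h\,\vec v)_{?^m}\ (\mathit{Push}_{?^m,\sigma}\ \vec g^{\,*}\,c\,\eta)\ \mathit{Ret}
\end{aligned}$$

Here $\mathit{Ret}=\langle\lambda\eta.\,\eta.\mathit{ret}_b\rangle_{b,\sigma}$. For $d_1,\dots,d_m:B$, the record $\mathit{Push}_{\tau,\sigma}\,\vec d\,c\,\eta$ has kind $E_\tau$ and the fields
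$$\begin{aligned}
\mathit{ret}_b&=c_{b,\sigma}\,\eta,\\
\mathit{force}_i&=\lambda r_{\mathsf{tt}}\,r_{\mathsf{ff}}.\ (d_i)_\sigma\,\eta\,\big\langle\lambda\eta'.\ r_b\,(\mathit{Push}_{\tau[i\mapsto b],\sigma'}\,\vec d\,c\,\eta')\big\rangle_{b,\sigma'}.
\end{aligned}$$
The rules $e_1\mid\dots\mid e_l$ of $F$ become the single rule
$$F\,\vec z=\big\langle\lambda\eta\,c.\ \mathit{op}_F\ ((e_1)^*_\sigma\,\eta\,c)\cdots((e_l)^*_\sigma\,\eta\,c)\big\rangle_\sigma.$$
The empty environment has status $\sigma_0=\mathsf{tt}^m$. It is represented by the record $\eta_0$ whose two fields are $\$$. The new initial term is $S^*_{\sigma_0}\,\eta_0\,\mathit{Ret}$.

**Lemma 11.** This ordinary scheme generates the computation tree of the frame machine.

Theorem 9 follows from Lemmas 10 and 11 and a count of orders.

**Complexity.** To solve a sealed game, we turn each $\mathit{op}_F$ into a non-terminal owned by $O(F)$ that selects one of its arguments, and run the algorithm of [6]. This takes a tower of exponentials of height $O(k+m)$.

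Under call-by-name, Boolean games of a fixed order are elementary, since Church-encoding the Booleans raises the order by only one. Under call-by-need they are not. A chain of cells can delay the choice of a whole set of positions, so each ground parameter can simulate a set quantifier.

**Proposition 12.** LHOG is TOWER-hard for quiet schemes of order 1 and the fixed specification $\{\varepsilon\}$.

In particular, no elementary translation maps these games to ordinary games of bounded order.

**Corollary 13.** MSO model checking is decidable for sealed lazy schemes. LHOG is TOWER-complete for sealed schemes, also when restricted to order at most $k$ for any $k\ge1$. Without sealing, LHOG is decidable for order at most $k$ if and only if $k\le1$.

## A Proofs for Section 3

The content of a cell mentions only older cells and is only ever overwritten by a Boolean. We use three consequences.

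* **(H1)** A cell is not entered while its marker is on the stack. During that time, the machine sees only older cells and cells created since the entry, and none of these leads to it.
* **(H2)** Once a call has returned its Boolean, the cells it created are never entered again. Neither the remaining stack nor an older cell mentions them.
* **(H3)** Passing a cell $\ell$ as an argument creates an *alias*, a cell with content $\ell$. Entering an alias, or an alias of an alias, has the same visible steps and result as entering $\ell$. Either the chain is followed to $\ell$, or it ends earlier in a Boolean. In the latter case, $\ell$ already holds that Boolean.

By (H3), we identify aliases with their targets when discussing concrete schemes.

### A.1 Proof of Lemma 2

Give weight $w(e)=1$ to Booleans, outputs, and calls. Put
$$w(\mathsf{if}(e,e',e''))=2+w(e)+w(e')+w(e''),\qquad w(\ell)=2+w(H(\ell)).$$
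This is well defined because the heap is acyclic. For stack entries, put $w([e',e''])=w(e')+w(e'')$ and $w(\#\ell)=1$.

Every silent step decreases the total weight of the current term and the stack. For an update, note that overwriting a cell by a Boolean increases no weight. ∎

## B Proofs for Section 5

### B.1 Proof of Theorem 5

The only parameters of function kind are $f,g:o\to o$, so $G_0$ has order 2. Cells contain only coins, Booleans, and aliases, so $G_0$ is quiet.

Let $M$ be a two-counter machine. Let $P$ be the set of instruction sequences that label a path from its initial state, and let $P_f\subseteq P$ be its language. Let $A$ be a deterministic automaton for the complement of
$$\mathit{Bad}=P_f\ \cup\ P\cdot\mathit{win}\cdot T^*.$$
We show that $\Box$ wins if $M$ halts and that $\Diamond$ wins otherwise. Both strategies maintain the following invariant at each call of $\mathit{Run}$ before the first verdict.

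> **(I)** The instructions output so far form a valid sequence. Every ticket is fresh or spent. The number of fresh tickets in pool $i$ is the value of counter $i$.

The invariant holds initially. An increment preserves it, since the next call of $\mathit{Run}$ allocates new cells for $\mathit{Box}$ and $\mathit{Dia}$. Every call of a pool returns after finitely many steps, because it walks down a finite list.

**Case 1: $M$ halts.** Player $\Box$ follows a valid sequence in $P_f$.

At a decrement, (I) provides a fresh ticket, and $\Box$ picks it. If $\Diamond$ challenges, $\Box$ sets $p$ to $\mathsf{tt}$ and the verdict is $\mathit{win}$. If $\Diamond$ accepts, $\Box$ sets $p$ to $\mathsf{ff}$. Then either $\Diamond$ sets $q$ to $\mathsf{tt}$ and the verdict is $\mathit{win}$, or the ticket becomes spent and (I) is preserved.

At a zero test, all tickets of the pool are spent. If $\Diamond$ uses the second rule of $\mathit{Doubt}$, then $q$ is $\mathsf{ff}$ and the verdict is $\mathit{win}$. Otherwise the walk reaches $\mathit{Nil}$ and returns with no ticket changed.

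After a verdict, or at the end of the sequence, $\Box$ selects the rule $\mathsf{tt}$ at the next call of $\mathit{Run}$. The play is finite and its word is in $\mathit{Bad}$.

**Case 2: $M$ does not halt.** At a decrement, $\Diamond$ responds as follows.

* If $\Box$ walks to $\mathit{Nil}$, the verdict is $\mathit{lose}$.
* If $\Box$ picks a spent ticket, $\Diamond$ challenges. Since $p$ is $\mathsf{ff}$, the verdict is $\mathit{lose}$.
* If $\Box$ picks a fresh ticket, $\Diamond$ accepts. Setting $p$ to $\mathsf{tt}$ gives the verdict $\mathit{lose}$. Otherwise $\Diamond$ sets $q$ to $\mathsf{ff}$. The counter was positive, and (I) is preserved.

At a zero test, $\Diamond$ walks to a fresh ticket if there is one, uses the second rule of $\mathit{Doubt}$, and sets $q$ to $\mathsf{tt}$. The verdict is $\mathit{lose}$. If there is none, the test is valid, $\Diamond$ walks to $\mathit{Nil}$, and (I) is preserved.

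Consider a finite play under this strategy. If it contains a verdict, the first one is $\mathit{lose}$. If it contains none, its word is valid and hence not in $P_f$. In neither case is the word in $\mathit{Bad}$, so $\Diamond$ wins.

This proves $\Pi^0_1$-hardness. For membership, note that the game is determined, since $\Box$ has a reachability objective. The tree is computable and finitely branching. By König's lemma, a winning strategy of $\Box$ is a finite tree, so its existence is semi-decidable.

Finally, the existence of such a strategy is expressible in MSO. The formula labels the nodes with the run of $A$. It then asserts that the root lies in the attractor, for $\Box$, of the leaves with a rejecting state. Hence the MSO theory of $\mathsf{Tree}(G_0)$ is undecidable. ∎

### B.2 Proof of Proposition 6

We adapt the clairvoyant semantics of [5]. Consider variable-free terms without cells, with an additional ground constant $\bot$. Let $e\Downarrow^w b$ be the least relation satisfying the following rules.

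* $b\Downarrow^\varepsilon b$.
* If $e\Downarrow^w b$, then $a(e)\Downarrow^{aw}b$.
* If $e\Downarrow^w b$ and $e_b\Downarrow^{w'}b'$, then $\mathsf{if}(e,e_{\mathsf{tt}},e_{\mathsf{ff}})\Downarrow^{ww'}b'$.
* Let $\vec u\,'$ arise from $\vec u$ by replacing each maximal ground subterm $g$ by $\bot$ or by a Boolean $b_g$ with $g\Downarrow^\varepsilon b_g$. If $e_j[\vec x\mapsto\vec u\,']\Downarrow^w b$ for a rule of $F$, then $F\,\vec u\Downarrow^w b$.

There is no rule for $\bot$. We claim that, for quiet $G$, we have $w\in\mathcal L(G)$ if and only if $S\Downarrow^w b$ for some $b$.

**From runs to derivations.** Fix a finite maximal run. Let $\theta(\ell)$ be the Boolean written to $\ell$, or $\bot$ if $\ell$ is never entered. An *evaluation* is a segment from a configuration $(e,H,K)$ to the first configuration of the form $(b,H',K)$. We show by induction on its length that $e\theta\Downarrow^w b$, where $w$ is its output.

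Booleans, outputs, and conditionals are immediate. If $e$ is a cell $\ell$, then $b=\theta(\ell)$, and $w=\varepsilon$ because $G$ is quiet.

If $e$ is a call, the induction hypothesis applies to its body. Let $\ell$ be a cell created by the call, with content $g$ and $\theta(\ell)\neq\bot$. By (H2), the first entry of $\ell$ lies within this evaluation. It starts a shorter evaluation of $g$, which has no output. So $g\theta\Downarrow^\varepsilon\theta(\ell)$, and the rule for calls applies.

**From derivations to runs.** We steer the machine by a derivation, extending $\theta$ as cells are created. We keep a subderivation for each of the following:

* the current term under $\theta$;
* the branch to be selected in each pending conditional;
* $H(\ell)\theta\Downarrow^\varepsilon\theta(\ell)$, for each cell with $\theta(\ell)\ne\bot$ that has not yet been entered.

At a call, the current derivation supplies the rule, the values of $\theta$ on the new cells, and their derivations. If the current term is a cell $\ell$, then $\theta(\ell)\ne\bot$, since $\bot$ has no derivation. By (H1), either $\ell$ already holds $\theta(\ell)$, or it is entered for the first time and its stored derivation becomes current.

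Each visible step uses a different node of the original derivation. By Lemma 2, the run is therefore finite. Derivations stored in cells have no output, so the run outputs $w$. This proves the claim.

**The ordinary scheme.** We implement $\Downarrow$ by continuation passing. Ground parameters receive the kind $o\to o\to o$. The values $\mathsf{tt}$, $\mathsf{ff}$, and $\bot$ are represented by $\lambda t f.t$, $\lambda t f.f$, and $\lambda t f.\Omega$, where $\Omega$ has the single rule $\Omega=\Omega$.

Non-terminals and parameters of function kind take three further arguments: a mode $\mu:o\to o$ and continuations $t,f:o$. Put
$$\begin{aligned}
&[\mathsf{tt}]\,\mu\,t\,f=t,\qquad[\mathsf{ff}]\,\mu\,t\,f=f,\qquad[y]\,\mu\,t\,f=y\,t\,f,\\
&[a(e)]\,\mu\,t\,f=\mu\,(a\,([e]\,\mu\,t\,f)),\\
&[\mathsf{if}(e,e',e'')]\,\mu\,t\,f=[e]\,\mu\,([e']\,\mu\,t\,f)\,([e'']\,\mu\,t\,f),\\
&[h\,\vec u]\,\mu\,t\,f=\mathit{Let}\,[g_1]\,(\lambda p_1.\cdots\mathit{Let}\,[g_n]\,(\lambda p_n.\ h\,\vec u\,'\,\mu\,t\,f)\cdots),\\
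&\mathit{Let}\,d\,c=c\,(\lambda t f.\Omega)\ \mid\ d\,(\lambda x.\Omega)\,(c\,(\lambda t f.t))\,(c\,(\lambda t f.f)).
\end{aligned}$$
Here $g_1,\dots,g_n$ are the maximal ground subterms of $\vec u$, and $\vec u\,'$ has fresh variables $p_i$ in their places. A rule $F\,\vec x=e$ becomes $F\,\vec x\,\mu\,t\,f=[e]\,\mu\,t\,f$. The initial term is $S\,(\lambda x.x)\,\$\,\$$.

The clauses mirror the rules for $\Downarrow$, and the mode $\lambda x.\Omega$ blocks every output. By induction on derivations in one direction and on rewriting sequences in the other, $[e]\,(\lambda x.x)\,t\,f$ reaches $t$ after output $w$ exactly if $e\Downarrow^w\mathsf{tt}$. The same holds for $f$ and $\mathsf{ff}$, and for the blocking mode with $w=\varepsilon$.

The only difference is that Booleans already stored in a substituted closure are kept, whereas $\Downarrow$ may replace them by $\bot$. This loses nothing, since a derivation stays valid when $\bot$ is replaced by a Boolean.

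The ordinary scheme thus generates $\mathcal L(G)$, and inclusion is decidable by [6]. ∎

### B.3 Proof of Proposition 7

Take $S$ and $\mathit{Run}$ from $G_0$, but let an increment build $\mathit{Ticket}\,f\,(\mathit{tick}(\mathsf{tt}))$, and likewise for $g$. Here $\mathit{tick}$ is a new letter. The remaining rules are
$$\mathit{Nil}\,z=\mathsf{tt},\qquad \mathit{Ticket}\,f\,p\,z=\mathsf{if}(z,\ \mathit{Pick}\,f\,p,\ (p;f\,\mathsf{ff})),\qquad \mathit{Pick}\,f\,p=f\,\mathsf{tt}\mid p.$$
A ticket is now a single cell. It outputs $\mathit{tick}$ on its first entry and never again.

A decrement enters at most one ticket. It can be followed by $\mathit{tick}$ exactly if the pool has an unevaluated ticket, which it then uses up. A zero test enters all tickets of the pool. It is followed by no $\mathit{tick}$ exactly if all of them were already evaluated.

Let $\pi$ be the morphism that maps $\mathit{dec}_i$ to $\mathit{dec}_i\,\mathit{tick}$ and fixes the other instructions. By induction on $u$, we have $\pi(u)\in\mathcal L(G_1)$ if and only if $u$ is valid. Hence $\mathcal L(G_1)$ is included in the complement of $\pi(P_f)$ if and only if $M$ does not halt. ∎

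### B.4 Proof of Theorem 8

A ticket is now a single $\mathit{Box}$ coin, fresh if unevaluated and spent if $\mathsf{ff}$. Each counter has a pool of kind $o\to o$ and a *history* of kind $(o\to o)\to o$. We show the rules of $\mathit{Run}$ for the first counter. Those for the second act on $g$ and $s$ in the same way.

$$\begin{aligned}
S&=\mathit{Run}\ \mathit{Nil}\ \mathit{Done}\ \mathit{Nil}\ \mathit{Done}\\
\mathit{Run}\,f\,r\,g\,s&=_\Box\ \mathsf{tt}\mid \mathit{inc}_1(\mathit{Run}\,(\mathit{Ticket}\,f\,\mathit{Box})\,(\mathit{Take}\,r)\,g\,s)\\
&\quad\mid \mathit{dec}_1(f\,\mathsf{tt};\mathit{Run}\,f\,(\mathit{Give}\,r)\,g\,s)\mid \mathit{zero}_1(r\,\mathit{Nil};\mathit{Run}\,f\,r\,g\,s)\mid\cdots\\
\mathit{Nil}\,z&=\mathsf{Lose}\\
\mathit{Ticket}\,f\,p\,z&=_\Box\ f\,\mathsf{tt}\mid\mathit{Spend}\,p\\
\mathit{Spend}\,p&=_\Diamond\ \mathsf{if}(p,\mathsf{Win},\mathsf{Lose})\mid\mathsf{if}(p,\mathsf{Lose},\mathsf{tt})\\
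\mathit{Done}\,f&=\mathsf{tt},\qquad\mathit{Take}\,r\,f=f\,\mathsf{tt};r\,f,\qquad\mathit{Give}\,r\,f=r\,(\mathit{Ticket}\,f\,\mathit{Box})
\end{aligned}$$

The scheme has order 3. Its cells contain only $\mathit{Box}$, Booleans, and aliases.

Consider a call of a pool whose tickets are all fresh or spent. As in B.1, Player $\Diamond$ can ensure that it either spends exactly one fresh ticket or yields the verdict $\mathit{lose}$. If a fresh ticket exists, Player $\Box$ can ensure that it either spends exactly one fresh ticket or yields the verdict $\mathit{win}$. This handles decrements.

Now consider a zero test after a valid sequence. Let $n_0=0,n_1,\dots,n_t\ge0$ be the successive values of the counter. The call $r\,\mathit{Nil}$ processes its increments and decrements in reverse order, starting from an empty pool. Each decrement adds a newly allocated ticket, and each increment calls the pool. The main pools are untouched.

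If the replay has gone back to time $j$ without a verdict, its pool has $n_j-n_t$ fresh tickets.

* If $n_t=0$, these numbers are all non-negative. Every call of the pool finds a fresh ticket, so $\Box$ completes the replay or obtains $\mathit{win}$.
* If $n_t>0$, the number for $j=0$ would be negative. So $\Diamond$ obtains $\mathit{lose}$.

Invariant (I) is thus maintained as before. The rest of B.1 applies with the same automaton. ∎

## C Proofs for Section 6

### C.1 Proof of Lemma 10

When step 5 creates a frame $\varphi$, attach fresh cells $\ell_{\varphi,1},\dots,\ell_{\varphi,m}$ to it. They stay attached when its status changes. For an environment $\rho$ with first frame $\varphi$, let $e^\rho$ be $e$ with each $y_i$ replaced by $\ell_{\varphi,i}$. Put $e^\varepsilon=e$. Decode stacks by
$$\begin{aligned}
|\mathsf{ret}|_\varepsilon&=\varepsilon, &|[e,e']K|_\rho&=[e^\rho,e'^\rho]\,|K|_\rho,\\
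|\mathsf{ret}|_{(\vec g,\tau,K)\rho}&=|K|_\rho, &|\mathsf{upd}(\varphi,i,K)|_\rho&=\#\ell_{\varphi,i}\,|K|_{\varphi\rho}.
\end{aligned}$$

No step copies a frame. Each frame $\varphi=(\vec g,\tau,K')$ of a configuration therefore occurs once, and the decoding places it in front of a unique environment $\rho_\varphi$.

Relate $(e,\rho,K)$ to the heap configuration $(e^\rho,H,|K|_\rho)$ if the following holds for every such frame and every non-padding position $i$:
$$H(\ell_{\varphi,i})=\begin{cases}g_i^{\rho_\varphi}&\text{if }\tau_i={?},\\ \tau_i&\text{otherwise.}\end{cases}$$
The initial configurations are related. We check that every step of the frame machine preserves the relation.

* Outputs and conditionals are matched by the same heap steps.
* Step 1 is matched by entering an evaluated cell and writing back its value.
* Step 2 is matched by entering $\ell_{\varphi,i}$, and step 3 by updating it.
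* Step 4 is matched by no heap step. The decoded term and stack are unchanged.
* Step 5 is matched by the call with the same rule. Since $G$ is sealed, the maximal ground subterms of the arguments are exactly the ground arguments. The call allocates the cells of the new frame and substitutes $\vec v$ unchanged.

Step 4 shortens the environment, so it cannot repeat forever. All other silent steps are matched by at least one silent heap step. Silent runs are therefore finite by Lemma 2.

When such a run ends, both machines are at the same output, at a call of the same non-terminal, or in a final configuration. Corresponding successors are related, so the trees agree. ∎

### C.2 Proof of Lemma 11

We translate stacks, environments, and configurations. Let $\sigma(\rho)$ be the status of the first frame, with $\sigma(\varepsilon)=\sigma_0$. For $\varphi=(\vec g,\tau,K')$, put
$$\begin{aligned}
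\varepsilon^*&=\eta_0,\qquad(\varphi\rho)^*=\mathit{Push}_{\tau,\sigma(\rho)}\ \vec g^{\,*}\,K'^*\,\rho^*,\qquad\mathsf{ret}^*=\mathit{Ret},\\
([e_{\mathsf{tt}},e_{\mathsf{ff}}]K)^*&=\langle\lambda\eta.\,(e_b)^*_\sigma\,\eta\,K^*\rangle_{b,\sigma},\\
\mathsf{upd}(\varphi,i,K)^*&=\big\langle\lambda\eta.\ K^*_{b,\tau[i\mapsto b]}\ (\mathit{Push}_{\tau[i\mapsto b],\sigma}\ \vec g^{\,*}\,K'^*\,\eta)\big\rangle_{b,\sigma},\\
(e,\rho,K)^*&=e^*_{\sigma(\rho)}\ \rho^*\,K^*.
\end{aligned}$$
Then $\rho^*:E_{\sigma(\rho)}$ and $K^*:C$, and configurations become closed ground terms.

We verify the steps of the frame machine. Below, $=$ denotes convertibility and $\sigma=\sigma(\rho)$.

**Outputs and conditionals.** By definition, $(a(e),\rho,K)^*=a\,(e,\rho,K)^*$. The two steps for conditionals preserve the translation, by the clause for $\mathsf{if}$ and the clause for $b$ respectively.

**Step 1.** Both sides equal $K^*_{\tau_i,\tau}\,(\varphi\rho)^*$.

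**Step 2.** Unfolding $\mathit{force}_i$ gives
$$\begin{aligned}
(y_i,\varphi\rho,K)^*&=(\varphi\rho)^*.\mathit{force}_i\ \ K^*_{\mathsf{tt},\tau[i\mapsto\mathsf{tt}]}\ \ K^*_{\mathsf{ff},\tau[i\mapsto\mathsf{ff}]}\\
&=(g_i)^*_\sigma\ \rho^*\ \mathsf{upd}(\varphi,i,K)^*\\
&=(g_i,\rho,\mathsf{upd}(\varphi,i,K))^*.
\end{aligned}$$

**Step 3.** Both sides equal $K^*_{b,\tau[i\mapsto b]}\,(\mathit{Push}_{\tau[i\mapsto b],\sigma}\ \vec g^{\,*}\,K'^*\,\rho^*)$.

**Step 4.** We have $(b,\varphi\rho,\mathsf{ret})^*=(\varphi\rho)^*.\mathit{ret}_b=K'^*_{b,\sigma}\,\rho^*=(b,\rho,K')^*$.

**Step 5.** The terms $\vec v$ have no ground subterms, so substituting them adds no ground argument to any application. Hence $(e_j[\vec z\mapsto\vec v])^*=e_j^*[\vec z\mapsto\vec v]$. Let $\rho'=(\vec g,?^m,K)\rho$, and let $\gamma_j=(e_j[\vec z\mapsto\vec v],\rho',\mathsf{ret})$ be the successors. Then
$$(F\,\vec u,\rho,K)^*=(F\,\vec v)_{?^m}\ \rho'^*\,\mathit{Ret}=\mathit{op}_F\ \gamma_1^*\cdots\gamma_l^*.$$

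**Final configurations.** We have $(b,\varepsilon,\mathsf{ret})^*=\eta_0.\mathit{ret}_b=\$$.

Silent runs are finite by Lemma 10. So the translation of every reachable configuration converts to the root label of its computation tree, applied to the translations of its successors. By induction on depth, the two trees agree. The initial configuration translates to the initial term. ∎

### C.3 Proof of Theorem 9

Lemmas 10 and 11 give correctness. We count orders, where the order of a product is the maximum over its components.

If $\sigma$ has $u$ question marks, then $E_\sigma$ has order $2u$. Thus $C$ has order $2m+1$ and $B$ has order $2m+2$. A kind of order $j\ge1$ translates to one of order at most $j+2m+1$. The non-terminals $\mathit{Push}_{\tau,\sigma}$ have order $2m+3$.

All variables have order at most $k+2m+1$. After $\lambda$-lifting, all non-terminals therefore have order at most $k+2m+2$. Removing products does not increase the order.

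The kinds $E_\sigma$, $C$, and $B$ have size $2^{O(m\log(m+1))}$, so the construction is elementary. ∎

### C.4 Proof of Proposition 12

Write a given MSO sentence as $\psi=Q_1X_1\dots Q_nX_n.\,\chi$. Here $\chi$ is a Boolean combination of the atoms "$X\subseteq Y$", "$X$ is a singleton", and "every element of $X$ precedes every element of $Y$".

An assignment over an order with $t$ elements is a word of length $t$ over $\{\mathsf{tt},\mathsf{ff}\}^n$. A product construction gives a deterministic automaton $D$ of exponential size for the assignments that satisfy $\chi$.

We use ground parameters $x_1,\dots,x_n$ for a letter of $D$, and one parameter $s_q$ for each state $q$. Using $\mathsf{if}$ and the Booleans, write terms for
$$\mathit{next}_q=\bigvee_{\delta(p,\alpha)=q}(s_p\wedge\vec x=\alpha),\qquad \mathit{acc}=\bigvee_{q\text{ final}}\mathit{next}_q.$$
Let $\mathit{Coin}_i$ be $\mathit{Box}$ if $Q_i=\exists$, and $\mathit{Dia}$ otherwise. Let $\vec s_0$ be $\mathsf{tt}$ at the initial state and $\mathsf{ff}$ elsewhere. The scheme is
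$$\begin{aligned}
S&=\mathit{Grow}\ \mathit{Coin}_1\cdots\mathit{Coin}_n\ \vec s_0\\
\mathit{Grow}\ \vec x\ \vec s&=_\Box\ \mathit{Grow}\ (x_1;\mathit{Coin}_1)\cdots(x_n;\mathit{Coin}_n)\ (\mathit{next}_q)_q\\
&\quad\mid\ x_1;\dots;x_n;\mathsf{if}(\mathit{acc},\mathsf{Win},\mathsf{tt}).
\end{aligned}$$
It is quiet, has order 1, and is computable in elementary time.

Player $\Box$ loses infinite plays. To win, $\Box$ must use the second rule at the $t$-th call of $\mathit{Grow}$, for some $t\ge1$. Up to then, no cell has been entered.

Let $\ell_{j,i}$ be the cell for $x_i$ in the $j$-th call. Entering $\ell_{t,i}$ first descends to $\ell_{1,i}$. It then lets the owner of $\mathit{Coin}_i$ choose the values of $\ell_{1,i},\dots,\ell_{t,i}$, and it enters no other cell. These values determine a set $X_i\subseteq\{1,\dots,t\}$.

The sequence $x_1;\dots;x_n$ thus plays the quantifier prefix of $\psi$ in order. Evaluating $\mathit{acc}$ afterwards involves no choices. By induction on $j$, the cells for $\vec s$ in the $j$-th call encode the state of $D$ after $j-1$ letters. So the output is non-empty exactly if the chosen sets satisfy $\chi$.

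Hence $\Box$ wins against $\{\varepsilon\}$ if and only if $\psi$ holds in some non-empty finite linear order. TOWER is closed under complement, which gives the claim. ∎

### C.5 Proof of Corollary 13

Decidability of MSO follows from Theorem 9 and [13].

For games, give each $\mathit{op}_F$ in the scheme of Theorem 9 the owner $O(F)$ and the rules
$$\mathit{op}_F\,t_1\dots t_l=t_1\mid\dots\mid t_l.$$
All other non-terminals have a single rule. The generated tree is $\mathsf{Tree}(G)$, so finitely many forced moves always lead to the next choice, output, or end marker. The ordinary game therefore has the same winner, and strategies transfer.

The algorithm of [6] solves this game in time bounded by a tower of height $O(k+m)$, which is in TOWER. Hardness is Proposition 12. The last statement follows from Theorem 5 and the fact that order-1 schemes are sealed. ∎
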